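# A short proof of the metric entropy bound for Kähler potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hisamoto proved that, on a polarized manifold of dimension $n$, the Kähler potentials of relative entropy at most $B$ have $\varepsilon$-entropy at most $C(1+B)^{n+1}\varepsilon^{-n}$ in the metric $d_1$, and that the order $\varepsilon^{-n}$ is sharp. We give a short proof. To each potential we attach an explicit unit vector in a Hilbert space. Separated potentials give almost orthogonal vectors, and the Cauchy–Schwarz inequality counts them. We also show that the factor $B^{n+1}$ is optimal for $B\ge1$.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n\ge1$. Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$, $V=\int_X\omega^n$ and $\nu=\omega^n/V$. Let $\mathcal E^1$ be the space of $\omega$-psh functions of finite energy, with the Mabuchi–Darvas metric $d_1$. For $u\in\mathcal E^1$ let $\mu_u=(\omega+dd^cu)^n/V$ be its non-pluripolar Monge–Ampère measure. Set
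$$
\mathcal K_B=\{u\in\mathcal E^1:\ \sup_X u=0,\ \operatorname{Ent}(\mu_u\,|\,\nu)\le B\},
$$
where $\operatorname{Ent}(\mu\,|\,\nu)=\int\log(d\mu/d\nu)\,d\mu$ if $\mu\ll\nu$, and is $+\infty$ otherwise. Let $\mathcal K_B^{\mathcal H}$ be the set of smooth Kähler potentials in $\mathcal K_B$.

For $S\subset\mathcal E^1$, let $H_\varepsilon(S)$ be the logarithm of the least number of open $d_1$-balls of radius $\varepsilon$, centered in $S$, that cover $S$. Throughout, $c$ and $C$ denote positive constants that depend only on $(X,\omega)$ and on the polarization, when there is one.

**Theorem.** *Let $S$ be $\mathcal K_B$ or $\mathcal K_B^{\mathcal H}$.*

1. *If $\omega$ is the curvature form of a Hermitian line bundle $(L,h_L)$, then for all $B\ge0$ and $\varepsilon>0$,*
$$H_\varepsilon(S)\le C(1+B)^{n+1}\varepsilon^{-n}.$$
2. *For any $(X,\omega)$, if $B>0$ and $0<\varepsilon\le c\min\{1,\sqrt B\}$, then*
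$$H_\varepsilon(S)\ge c\min\{1,B^{n/2}\}\,\varepsilon^{-n}.$$
3. *For any $(X,\omega)$, if $B\ge1$ and $0<\varepsilon\le cB$, then*
$$H_\varepsilon(S)\ge c\,B^{n+1}\varepsilon^{-n}.$$

### Previous results

The compactness of $\mathcal K_B$ is due to Berman, Boucksom, Eyssidieux, Guedj and Zeriahi [BBEGZ]. Parts 1 and 2 are the principal result of Hisamoto [H, Theorem 1.2], and his is the only proof I know of. His companion theorems on the background $L^1$ metric and on toric potentials are separate results and are not treated here.

The proof of part 1 in [H, §§5–8] has six stages:

- uniform Bergman approximation in $d_1$;
- compression to $n+1$ Gaussian sections, with a computation of their random Monge–Ampère measure;
- existence of balanced Hermitian forms, with a bound on a variational gap;
- a determinantal process with marginals exactly $\mu_u$;
- a Gaussian interpolation law built from rounded samples, with a relative entropy bound;
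- Fano's inequality and a dyadic iteration.

### What is new

Our proof of part 1 keeps only two elements of this scheme: the tangent-line comparisons between a Gram determinant and the energy, which underlie the first stage, and the final dyadic iteration. Both are proved below. Everything else is replaced by two inner product estimates (Proposition 3) and the Cauchy–Schwarz inequality. In particular, no potential has to be reconstructed from samples.

The idea is to represent $u$ by the normalized indicator function of a Cartesian power of its epigraph, weighted by a Slater determinant. The epigraphs of $u$ and $v$ intersect in the epigraph of $\max(u,v)$. So the inner product of the two vectors detects the energy of $\max(u,v)$, and this controls $d_1(u,v)$.

Part 3 is also new. It shows that the dependence on $B$ in part 1 is optimal for $B\ge1$, which is not claimed in [H]. Parts 2 and 3 follow from one lemma that extends the bump construction of [H, §4]. No result of [H] is assumed.

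## 2. Standard facts

Let $E$ be the Monge–Ampère energy. It is nondecreasing, $E(0)=0$, and $E(u+a)=E(u)+a$ for $a\in\mathbb R$. We use the following published results, all of which are also inputs to [H].

**(F1) Concavity** [BBGZ, §2]. The class $\mathcal E^1$ is stable under maxima, and $E(\phi)\le E(u)+\int(\phi-u)\,d\mu_u$ for $u,\phi\in\mathcal E^1$.

**(F2) The metric** [D, Corollary 4.14 and Theorem 5.5]. For $u,v\in\mathcal E^1$ we have $\int|u-v|\,d\mu_u\le C\,d_1(u,v)$. If $u\le v$, then $d_1(u,v)=E(v)-E(u)$.

**(F3) Integrability.** There is $\alpha>0$ such that $\int e^{\alpha(\sup\phi-\phi)}d\nu\le C$ for all $\omega$-psh $\phi$ [T]. If $u\in\mathcal E^1$, then $u$ has zero Lelong numbers [GZ], so $e^{-ku}\in L^1(\nu)$ for all $k>0$ by Skoda's theorem.

**(F4) Regularization** [BK]. Every $\omega$-psh function is a decreasing limit of smooth Kähler potentials.

**(F5) Geodesics** ([C]; see [BBGZ, §6] and [D, §2.2]). A path $(\phi_t)_{0\le t\le1}$ is a *subgeodesic* if $(x,\tau)\mapsto\phi_{\operatorname{Re}\tau}(x)$ is $\omega$-psh on $X\times\{0<\operatorname{Re}\tau<1\}$. Such a path is convex in $t$. Along a smooth subgeodesic, $E$ is convex with derivative $\int\dot\phi_t\,d\mu_{\phi_t}$. Any two smooth Kähler potentials are joined by a $C^1$ path, the geodesic, which is a uniform limit of smooth subgeodesics and along which $E$ is affine.

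**(F6) Berndtsson's theorem** [Bn, Theorem 1.2]. Let $h_\tau$, $\tau\in\Omega\subset\mathbb C$, be metrics on a line bundle $L'\to X$ that form a smooth semipositively curved metric over $X\times\Omega$. Then the $L^2$ metrics on $H^0(X,K_X+L')$ form a semipositively curved bundle over $\Omega$. In particular, $-\log\det$ of their Gram matrix in a fixed basis is subharmonic in $\tau$.

**(F7) Bergman expansion** [Z, Theorem 1]. In the polarized case, let $s_1,\dots,s_N$ be an orthonormal basis of $H^0(X,mL)$ for $L^2(h_L^m,\nu)$. For large $m$, we have $N\le Cm^n$, and $b_0=\frac1N\sum|s_j|^2$ satisfies $\|b_0-1\|_{C^2}\le C/m$.

Write $\beta=1+B$, and let $u\in\mathcal K_B$. Since $\mu_u\ll\nu$, we may ignore $\nu$-null sets. If $g$ is nonnegative or $\mu_u$-integrable, Jensen's inequality gives
$$
\int g\,d\mu_u\le B+\log\int e^g\,d\nu. \tag{1}
$$
By (F3), every $\omega$-psh function $\phi$ therefore satisfies
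$$
\sup\phi\le\int\phi\,d\mu_u+C\beta. \tag{2}
$$
Taking $\phi=u$ in (2) and $\phi=0$ in (F1), we get
$$
-C\beta\le\int u\,d\mu_u\le E(u)\le0. \tag{3}
$$

## 3. Two bounds for a Gram determinant

In §§3–4 we assume that $\omega$ is the curvature of $(L,h_L)$. Fix an integer $\ell\ge0$ with $\ell\omega+\operatorname{Ric}\omega\ge0$. Let $k\ge k_0$ be an integer, where $k_0$ is large and independent of $B$. Put $m=k+\ell$, and let $s_1,\dots,s_N$ be as in (F7).

For a measurable function $f$, finite almost everywhere and with $e^{-f}\in L^1(\nu)$, define
$$
Z(f)=\det\Big(\int_X\langle s_i,s_j\rangle\, e^{-f}d\nu\Big)_{i,j},\qquad \Lambda(f)=-\frac1N\log Z(f).
$$
Expanding the determinants gives Andréief's identity
$$
Z(f)=\int_{X^N}D(x)\prod_{i=1}^Ne^{-f(x_i)}\,d\nu^{\otimes N},\qquad D(x)=\frac1{N!}\,|\det(s_i(x_j))|^2. \tag{4}
$$
If $\sigma_1,\dots,\sigma_N$ is an orthonormal basis for $L^2(h_L^m,e^{-f}\nu)$, put
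$$
b_f=\frac1N\sum_j|\sigma_j|^2e^{-f},\qquad\text{so that}\quad\int b_f\,d\nu=1.
$$
None of these objects depends on the choice of orthonormal bases.

The relation between $\Lambda$ and $E$ goes back to Berman–Boucksom [BB]. Lemma 1 is the argument of Berman–Freixas i Montplet [BF] and Zhang [Zh], as in [H, Lemma 5.1]. Lemma 2 adapts [BBGZ, Lemmas 7.7–7.8] and [H, Lemma 5.2 and Proposition 5.3]. Its useful new feature is that the perturbation $\psi$ needs no regularity or plurisubharmonicity.

**Lemma 1.** *If $w\in\mathcal E^1$ and $\sup w=0$, then $\Lambda(kw)\ge(k+C)E(w)$.*

*Proof.* First let $w$ be a smooth Kähler potential, and let $w_t$ be the geodesic from $0$ to $w$. For a smooth subgeodesic $\phi_t$, the metric on $mL-K_X$ defined by $h_L^me^{-k\phi_t}$ and $\nu$ has curvature
$$
k(\omega+dd^c_{x,\tau}\phi)+(\ell\omega+\operatorname{Ric}\omega)\ge0.
$$
So $\Lambda(k\phi_t)$ is convex in $t$ by (F6). By uniform approximation, so is $\Lambda(kw_t)$.

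Convexity of $w_t$ gives $\dot w_0\le w\le0$. Also $tE(w)=E(w_t)\le\int w_t\,d\nu$ by (F1), so $E(w)\le\int\dot w_0\,d\nu$. Since $\Lambda(0)=0$, we obtain from (F7)
$$
\Lambda(kw)\ge\frac d{dt}\Big|_{t=0}\Lambda(kw_t)=k\int\dot w_0\,b_0\,d\nu\ge(k+C)\int\dot w_0\,d\nu\ge(k+C)E(w).
$$

In general, take smooth Kähler potentials $w^j\downarrow w$ and apply this to $w^j-\sup w^j$. We have $\sup w^j\to0$ and $E(w^j)\ge E(w)$. Moreover $Z(kw^j)\to Z(kw)$ by monotone convergence in (4). ∎

**Lemma 2.** *Let $u\in\mathcal K_B$, and let $\psi:X\to[0,\infty)$ be $\mu_u$-integrable. Then*
$$
\Lambda(ku+\psi)\le kE(u)+\int\psi\,d\mu_u+C\beta.
$$

*Proof.* Put $f=ku+\psi$. Choose the orthonormal basis $(s_j)$ to be also orthogonal for $e^{-f}\nu$, and write $\int|s_j|^2e^{-f}d\nu=e^{-\lambda_j}$. The path
$$
\phi_t=\frac1m\log\Big(\frac1N\sum_je^{t\lambda_j}|s_j|^2\Big)
$$
is a smooth subgeodesic, and
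$$
e^{m\phi_0}=b_0,\qquad e^{m\phi_1-f}=b_f,\qquad \Lambda(f)=\frac1N\sum_j\lambda_j=m\int\dot\phi_0\,b_0\,d\nu.
$$
By (F7), $\|\phi_0\|_{C^2}\le C/m^2$. Hence, for a suitable $\delta=C/m\le1$, the measure $b_0\nu-(1-\delta)\mu_{\phi_0}$ is positive. Its mass is $\delta$. The convexity of $E(\phi_t)$ and of $\phi_t$ now gives
$$
\begin{aligned}
\frac{\Lambda(f)}m&\le(1-\delta)\int\dot\phi_0\,d\mu_{\phi_0}+\delta\sup\dot\phi_0\\
&\le(1-\delta)\big(E(\phi_1)-E(\phi_0)\big)+\delta\sup(\phi_1-\phi_0)\\
&\le(1-\delta)E(\phi_1)+\delta\sup\phi_1+C/m^2.
\end{aligned}
$$
Let $J=E(u)-\int u\,d\mu_u$, so that $0\le J\le C\beta$ by (3). By (F1) and (2),
$$
E(\phi_1)\le\int\phi_1\,d\mu_u+J,\qquad \sup\phi_1\le\int\phi_1\,d\mu_u+C\beta.
$$
Since $m=k+\ell$, it follows that
$$
\Lambda(f)\le\int m\phi_1\,d\mu_u+kJ+C\beta.
$$
Finally, (1) with $g=m\phi_1-f=\log b_f$ gives $\int m\phi_1\,d\mu_u\le\int f\,d\mu_u+B$. As $\int f\,d\mu_u+kJ=kE(u)+\int\psi\,d\mu_u$, the lemma follows. ∎

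## 4. The upper bound

We work in the real Hilbert space $L^2(X^N\times\mathbb R^N,\ \nu^{\otimes N}\otimes dt)$. For $u,v\in\mathcal K_B$ define
$$
F_u(x,t)=\sqrt{\frac{D(x)}{Z(ku)}}\ \prod_{i=1}^Ne^{-t_i/2}\,\mathbf 1_{\{t_i>ku(x_i)\}},
\qquad
G_v(x,t)=\prod_{i=1}^N\frac1{2+|t_i-kv(x_i)|}.
$$
Both are unit vectors. For $F_u$ this follows from (4) after integrating in $t$. For $G_v$ it follows from $\int_{\mathbb R}(2+|t|)^{-2}dt=1$.

**Proposition 3.** *There is a constant $A>0$, independent of $B$ and $k$, such that for all $u,v\in\mathcal K_B$,*
$$
\frac1N\log\langle F_u,F_v\rangle\le A\beta-\frac k2\,d_1(u,v), \tag{5}
$$
$$
\frac1N\log\langle F_u,G_v\rangle\ge-A\beta-\log\big(1+k\,d_1(u,v)\big). \tag{6}
$$

The distance enters (5) linearly but enters (6) only logarithmically. The counting argument rests on this difference.

*Proof of (5).* Let $w=\max(u,v)$. Integrating in $t$ and using (4),
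$$
\langle F_u,F_v\rangle=\frac{Z(kw)}{\sqrt{Z(ku)Z(kv)}}.
$$
We have $\sup w=0$ and $E(w)\ge E(u)\ge-C\beta$. Apply Lemma 1 to $w$, and Lemma 2 with $\psi=0$ to $u$ and $v$. This gives
$$
\frac1N\log\langle F_u,F_v\rangle=\frac{\Lambda(ku)+\Lambda(kv)}2-\Lambda(kw)\le C\beta-\frac k2\big(2E(w)-E(u)-E(v)\big).
$$
By (F2), the last bracket equals $d_1(u,w)+d_1(w,v)$, which is at least $d_1(u,v)$.

*Proof of (6).* Let $b=b_{ku}$, and let $(\sigma_i)$ be an orthonormal basis for $e^{-ku}\nu$. Put
$$
p(x)=\frac{D(x)}{Z(ku)}\prod_ie^{-ku(x_i)}=\frac1{N!}\,|\det(\sigma_i(x_j))|^2\prod_ie^{-ku(x_i)}.
$$
Hadamard's inequality, together with $N^N/N!\le4^N$ and $4b\le(1+b)^2$, gives $p\le\prod_i(1+b(x_i))^2$. Hence
$$
\sqrt{p(x)}\ge p(x)\prod_i\frac1{1+b(x_i)}. \tag{7}
$$
For $a\in\mathbb R$, Jensen's inequality for the probability measure $\frac12e^{-s/2}ds$ on $(0,\infty)$, which has mean $2$, gives
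$$
\int_0^\infty\frac{e^{-s/2}\,ds}{2+|a+s|}\ge\int_0^\infty\frac{e^{-s/2}\,ds}{2+|a|+s}\ge\frac2{4+|a|}\ge\frac1{2+|a|}. \tag{8}
$$
Substitute $t_i=ku(x_i)+s$ in each variable, then use (8) and (7):
$$
\langle F_u,G_v\rangle\ge\int_{X^N}\sqrt{p(x)}\,\prod_i\frac1{2+k|u-v|(x_i)}\,d\nu^{\otimes N}\ge\frac{Z(ku+\psi)}{Z(ku)},
$$
where
$$
\psi=\log(1+b)+\log(2+k|u-v|)\ge0.
$$
By (1), the first summand has $\mu_u$-integral at most $B+\log2$. By Jensen's inequality and (F2), the second has $\mu_u$-integral at most $\log(2+Ck\,d_1(u,v))$. Lemmas 1 and 2, with (3), now give
$$
-\frac1N\log\langle F_u,G_v\rangle\le\Lambda(ku+\psi)-\Lambda(ku)\le\int\psi\,d\mu_u+C\beta\le C\beta+\log\big(1+k\,d_1(u,v)\big).\qquad∎
$$

**Proof of part 1.** By (3) and (F2), $d_1(u,0)\le C\beta$ on $\mathcal K_B$. So there is a constant $C_0$ such that $\mathcal K_B$ has diameter less than $C_0\beta$. Fix a constant $R\ge k_0C_0$ so large that
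$$
R/2\ge A+2A'+1,\qquad\text{where } A'=A+\log(1+4R).
$$

Let $0<r\le C_0\beta$ and $v\in S$. Suppose that $u_1,\dots,u_M\in S$ lie within distance $2r$ of $v$ and have mutual distances at least $r$. Take $k=\lceil R\beta/r\rceil$. Then $k\ge k_0$ and $R\beta\le kr\le2R\beta$.

Put $\gamma=e^{-A'\beta N}$. Since $1+4R\beta\le(1+4R)^\beta$, Proposition 3 gives
$$
\langle F_{u_i},G_v\rangle\ge\gamma,\qquad \langle F_{u_i},F_{u_j}\rangle\le e^{(A-R/2)\beta N}\le\frac{\gamma^2}2\quad(i\ne j).
$$
By the Cauchy–Schwarz inequality, as in the classical Halász–Montgomery argument,
$$
M^2\gamma^2\le\Big\langle\sum_iF_{u_i},G_v\Big\rangle^2\le\Big\|\sum_iF_{u_i}\Big\|^2\le M+\frac{M^2\gamma^2}2.
$$
Thus $M\le2\gamma^{-2}$. Since $N\le Ck^n$, we get $\log M\le C\beta^{n+1}r^{-n}$.

For a maximal such family, the open $r$-balls around the $u_i$ cover the part of $S$ within distance $2r$ of $v$. Therefore
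$$
H_r(S)\le H_{2r}(S)+C\beta^{n+1}r^{-n}\qquad(0<r\le C_0\beta).
$$
Also $H_r(S)=0$ for $r\ge C_0\beta$. Summing over $r=2^j\varepsilon$, $j\ge0$, gives $H_\varepsilon(S)\le C\beta^{n+1}\varepsilon^{-n}$. ∎

## 5. The lower bounds

Now $(X,\omega)$ need not be polarized. Let $\mathbb B\subset\mathbb C^n$ be the unit ball, and let $\eta=dd^c|z|^2$. We place one of $q$ model bumps in each of many small balls, and count as in the Gilbert–Varshamov bound [G].

**Lemma 4.** *Let $q\ge2$ and $K,\Delta>0$. Let $g_1,\dots,g_q\in C_c^\infty(\mathbb B)$ be nonpositive functions with*
$$
-\min\{1,K\}\,\eta\le dd^cg_a\le K\eta,\qquad \int_{\mathbb B}|g_a-g_{a'}|\,(2\eta+dd^cg_a)^n\ge\Delta\quad(a\ne a').
$$
*Suppose that*
$$
\log\big(1+((1+K)^n-1)^2\big)\le B. \tag{9}
$$
*Then $H_\varepsilon(S)\ge c\,(\Delta/\varepsilon)^n\log q$ for $0<\varepsilon\le c\Delta$.*

*Proof.* Fix a coordinate chart, scaled so that $2\eta\le\omega\le C\eta$ on it. For $0<h\le c$, it contains $M\ge ch^{-2n}$ disjoint closed balls of radius $h$, with centers $z_1,\dots,z_M$. For a word $\theta\in\{1,\dots,q\}^M$ put
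$$
u_\theta=\sum_{j=1}^Mh^2g_{\theta_j}\Big(\frac{z-z_j}h\Big),
$$
extended by zero. This is a smooth Kähler potential with supremum $0$.

The density $\rho=d\mu_{u_\theta}/d\nu$ satisfies $|\rho-1|\le(1+K)^n-1$. By Jensen's inequality and (9),
$$
\int\rho\log\rho\,d\nu\le\log\int\rho^2d\nu=\log\Big(1+\int(\rho-1)^2d\nu\Big)\le B.
$$
So $u_\theta\in\mathcal K_B^{\mathcal H}\subset S$.

Each index $j$ with $\theta_j\ne\theta'_j$ contributes at least $h^{2n+2}\Delta/V$ to $\int|u_\theta-u_{\theta'}|\,d\mu_{u_\theta}$. By (F2), there is a constant $c_1>0$ with
$$
d_1(u_\theta,u_{\theta'})\ge c_1\Delta h^2\,\frac{\#\{j:\theta_j\ne\theta_j'\}}M.
$$
Choose $h$ so that $c_1\Delta h^2=8\varepsilon$, which is possible when $\varepsilon\le c\Delta$. Then two words whose potentials lie in the same $\varepsilon$-ball differ in at most $M/4$ places. With $\xi=1/(3(q-1))$, the number of words in one ball is therefore at most
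$$
\sum_{j\le M/4}\binom Mj(q-1)^j\le\xi^{-M/4}\big(1+(q-1)\xi\big)^M=\Big(\frac{256}{27}(q-1)\Big)^{M/4}\le q^{7M/8}.
$$
There are $q^M$ words, so $H_\varepsilon(S)\ge\frac M8\log q\ge c(\Delta/\varepsilon)^n\log q$. ∎

**Proof of part 2.** Fix a nonzero $g\le0$ in $C_c^\infty(\mathbb B)$ with $-\eta\le dd^cg\le\eta$. Take $q=2$, $K=2^{-n}\min\{1,\sqrt B\}$, $g_1=0$ and $g_2=Kg$. Then $(1+K)^n-1\le2^nK\le\sqrt B$, so (9) holds. Lemma 4 applies with $\Delta=K\int_{\mathbb B}|g|\,\eta^n$. ∎

**Proof of part 3.** By part 2, we may assume that $B$ exceeds any fixed constant. Put $r=e^{-B/(8n)}\le1/4$. Choose $q\ge cr^{-n}$ points $y_a$ in $\{|z|\le1/4\}$ with mutual distances at least $2\sqrt r$. Then $\log q\ge cB$.

Fix $\chi\in C_c^\infty(\mathbb B)$ with $0\le\chi\le1$ and $\chi=1$ on $\{|z|\le1/2\}$. The bumps are the smoothed logarithmic poles
$$
g_a(z)=\kappa\,\chi(z)\log\frac{|z-y_a|^2+r^2}4\le0.
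$$
On $\{|z|\le1/2\}$ we have $0\le dd^cg_a\le C\kappa r^{-2}\eta$. Elsewhere the $C^2$ norm of $g_a$ is at most $C\kappa$. So for a small fixed $\kappa>0$, the Hessian bounds of Lemma 4 hold with $K=Cr^{-2}\ge1$. The left side of (9) is at most
$$
2n\log(1+K)\le C+B/2\le B.
$$

Let $a'\ne a$. On the ball $\{|z-y_a|\le r\}$ we have $\chi=1$ and $|z-y_{a'}|\ge\sqrt r$. Hence, on this ball,
$$
g_{a'}-g_a\ge\kappa\log\frac1{2r}\ge cB.
$$
By scaling, the mass of $(dd^cg_a)^n$ on this ball is $\kappa^n\int_{\mathbb B}(dd^c\log(1+|z|^2))^n$, a positive constant. So Lemma 4 applies with $\Delta=cB$, and gives $H_\varepsilon(S)\ge cB^{n+1}\varepsilon^{-n}$ for $0<\varepsilon\le cB$. ∎
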